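# SU(n) Fermi Gases Beyond Mean Field: Proof of a First-Order Stoner Transition at Finite Interaction Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that the first-order Stoner transition predicted by mean-field theory for SU$(n>2)$ Fermi gases survives all quantum and thermal fluctuations when the range $R$ of the repulsion is large but finite. The system is a translation-invariant lattice gas with two-body forces, which reduces to the SU$(n)$ Hubbard model for $R=1$. Above a threshold coupling, the result holds for every $n\ge3$, at any temperature $T\ge0$ in $d\ge3$ dimensions and at any $T>0$ in $d=2$. The density and the local moment jump at a sharp value of the chemical potential. So does the flavor polarization, in a field as small as order $R^{-1/2}$. The transition is stable against weak additional interactions. The proof needs no perturbation series, reflection positivity, spectral gap or decay of correlations.

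## I. Introduction

Ultracold $^{173}$Yb and $^{87}$Sr atoms interact independently of their nuclear spin, and thus realize Fermi gases with SU$(n)$ symmetry [1,2]. Cazalilla, Ho and Ueda [1] observed that for $n>2$ the Landau free energy of such a gas contains a cubic invariant. They concluded that the transition to itinerant ferromagnetism is first order in mean-field theory, and left open the effect of fluctuations. A cubic invariant does not settle this question: the two-dimensional three-state Potts model has one, yet its transition is continuous [3]. In a metal, moreover, the magnetization couples to gapless particle-hole pairs, which can change the order of the transition [4].

Later studies have been approximate. Second-order perturbation theory gives a first-order transition at $T=0$ [5]. Numerical minimization extends this to about half the Fermi temperature and finds the unbroken group SU$(n-1)\times$U$(1)$ [6]. At third order the nature of the transition depends on the potential, and a continuous onset has been reported for $n=8$ and $10$ [7]. Diagrammatic Monte Carlo for two and four flavors in $d=2$ finds either order, depending on the momentum cutoff of the interaction [8]. We know of no proof of a first-order Stoner transition for fermions with finite-range interactions.

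We consider $n$ flavors of fermions $\psi_{\mathbf r\alpha}$ on a periodic cubic lattice of $L^d$ sites. The kinetic energy $K$ has dispersion $E(\mathbf p)=4t\sum_a\sin^2(p_a/2)$. For a set $X$ of sites, let $(M_X)_{\alpha\beta}=|X|^{-1}\sum_{\mathbf r\in X}\psi^\dagger_{\mathbf r\beta}\psi_{\mathbf r\alpha}$. The Hamiltonian is

$$H=K-\mu N+\sum_{\mathbf r}:\!W\big(M_{\mathbf r+[0,R)^d}\big)\!:+\,H',\qquad W(m)=\frac g2\left[(\mathrm{Tr}\,m)^2-\mathrm{Tr}\,m^2\right].\tag{1}$$

The interaction equals $\sum_{i<j}v_R(\mathbf r_i-\mathbf r_j)(1-\mathcal P_{ij})$, where $\mathcal P_{ij}$ exchanges flavors and $v_R(\mathbf r)=gR^{-d}\prod_a(1-|r_a|/R)_+$. Like the $s$-wave pseudopotential, it repels only pairs that are antisymmetric in flavor. For $R=1$ it is an on-site repulsion $2g$. The function $W$ is the Hartree-Fock energy density used in Ref. [1].

The optional term $H'$ is any translation-invariant sum of number-conserving terms, one per site, each supported in a cube of side $R$ and of norm at most $\varepsilon$. It can describe, for example, a contact interaction or a Zeeman field.

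Mean-field theory becomes exact as $R\to\infty$ [9], but this does not imply a transition at finite $R$, as one dimension shows. At finite range, first-order transitions have been proved by Pirogov-Sinai theory for classical fluids [10], quantum particles with Boltzmann statistics [11] and Potts spins [12]. Other proofs use reflection positivity [13,14], which is not available for (1). Pirogov-Sinai theory, including its quantum versions [15], needs rapidly decaying correlations in each phase, whereas here one expects Goldstone modes and Fermi surfaces. Yin and Lucas [16] have recently extended the Peierls argument to gapless magnets whose phases are related by a symmetry. No symmetry relates a paramagnet to a ferromagnet.

In this paper, we prove that (1) has a first-order transition for all sufficiently large $R$. In Sect. II we locate the mean-field transition. In Sect. III we state the result and coarse-grain the gas. In Sect. IV we show that a wall between two phases costs much more than a cut through one phase. In Sect. V we turn this into a Peierls bound by optimizing over the shape of the sample, which is the main new step. The jumps are derived in Sect. VI, and Sect. VII discusses what remains open.

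## II. SU(n) Stoner functional and its minima

We begin with mean-field theory, where we need the global minima and not only the Landau expansion. Let $\nu(\mu)$ be the density of one flavor of free fermions, $\chi=\nu'$, and $f(x)$ the Helmholtz free energy per site at density $x$. The function $f$ is continuous and strictly convex on $[0,1]$, with $f(0)=0$ and $f''=1/\chi$. For a Hermitian matrix $0\le m\le1$ with eigenvalues $x_\alpha$ and trace $\rho$, the Stoner functional is

$$\Phi_\mu(m)=\mathrm{Tr}f(m)-\mu\rho+W(m)=\sum_\alpha\phi(x_\alpha)+\frac g2\rho^2-\mu\rho,\qquad \phi(x)=f(x)-\frac g2x^2.\tag{2}$$

*Let $n\ge3$, and either $d\ge3$, $T\ge0$ or $d=2$, $T>0$. For every $g$ above a threshold $g_*$ there is a $\mu_0$ with the following properties. For $\mu<\mu_0$ the minimizer is a scalar matrix. At $\mu_0$ the minimizers form finitely many U$(n)$ orbits $O_1,\dots,O_q$, with $q\ge2$. The orbit $O_1$ is a scalar $x_0$, and each of the others has a spectrum $(x_+,x_-,\dots,x_-)$ with $x_+>x_-$. The densities obey $\rho_1<\rho_2\le\dots\le\rho_q$.*

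To see this, we first show that $\chi'>0$ for $\mu\le2t$ (and $\mu>0$ if $T=0$). Changing variables to $\sin(p_a/2)$ gives, for $0<E<4t$, the density of states

$$N_0(E)\propto E^{d/2-1}\int_{|u|=1}\prod_a\left(1-Eu_a^2/4t\right)^{-1/2}du .$$

It is analytic with positive derivative, and $\chi=N_0$ at $T=0$. For $T>0$,

$$\chi'(\mu)=\int_0^\infty[N_0(\mu+y)-N_0(\mu-y)]\,n_F''(y)\,dy,$$

where the Fermi function has $n_F''(y)>0$. The bracket is nonnegative, since either $\mu-y\le0$ or both arguments lie in $(0,4t)$, and it does not vanish identically. Hence $\phi'''<0$ on $(0,\nu(2t)]$. Our assumptions on $d$ and $T$ also give $\phi''\to\infty$ as $x\to0$.

Minimizing over a single eigenvalue shows that every minimizer obeys

$$x_\alpha=\nu\big(\mu-g(\rho-x_\alpha)\big)\le\nu(\mu).\tag{3}$$

If $\nu(\mu)$ is small, $\phi$ is strictly convex on this range and the minimizer is scalar. Among scalars, $\Phi_\mu$ has a unique minimizer, and the minimum tends to zero as $g\to\infty$. At $\mu=2t$, however, a single flavor attains a negative value independent of $g$. So the minimizers at $\mu=2t$ are not scalar once $g$ exceeds some $g_*$. Let $\mu_0$ be the infimum of the $\mu$ that have a nonscalar minimizer. By continuity, a scalar $x_0$ is a minimizer at $\mu_0$, and $x_0>0$ by (3).

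A traceless shift $y$ of its eigenvalues changes $\Phi_{\mu_0}$ by

$$\tfrac12\phi''(x_0)\sum_\alpha y_\alpha^2+\tfrac16\phi'''(x_0)\sum_\alpha y_\alpha^3+O(y^4).$$

For $n\ge3$ the cubic term takes both signs, which is the observation of Ref. [1]. Minimality therefore forces $\phi''(x_0)>0$. Thus a neighborhood of the scalar $x_0$ contains no nonscalar minimizer for any $\mu$. A limit of nonscalar minimizers as $\mu\to\mu_0$ is then a nonscalar minimizer at $\mu_0$.

Let $x_c>x_0$ be the zero of $\phi''$. In a minimizer, all eigenvalues in $[0,x_c]$ are equal, by convexity. At most one exceeds $x_c$, since two such eigenvalues could be moved apart with a gain. This gives the stated spectrum.

By (3), $x_-<x_+=\nu(\mu_0-g(n-1)x_-)$, while $x_0=\nu(\mu_0-g(n-1)x_0)$. Hence $x_-<x_0$. Stationarity then gives $g\rho\ge\mu_0-\phi'(x_-)>\mu_0-\phi'(x_0)=g\rho_1$.

Finally, $x_-$ is either $0$ or a zero of

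$$f'(x)+g(n-2)x+g\,\nu\big(\mu_0-g(n-1)x\big)-\mu_0 .$$

This function is analytic on $(0,x_0]$ and its derivative tends to $+\infty$ at $0$. It has finitely many zeros, so there are finitely many orbits.

## III. SU(n) itinerant ferromagnets at finite range

Let $P(\mu)$ be the pressure of (1) in the thermodynamic limit. With $M$ taken on a cube of side $R$, and $N_1$ the number of atoms of the first flavor, define the local moment and the polarization by

$$\mathcal M^2=\frac{\langle n\,\mathrm{Tr}M^2-(\mathrm{Tr}M)^2\rangle}{n-1},\qquad \Pi=\frac{\langle nN_1-N\rangle}{(n-1)L^d}.$$

Averages refer to the Gibbs state, which at $T=0$ is the uniform mixture of ground states. Bounds on them refer to all limit points as $L\to\infty$ along multiples of a suitable integer, at fixed $R$. Let $\mathcal M_*>0$ be the smallest value of $x_+-x_-$ among $O_2,\dots,O_q$. Our main result is the following.

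*Fix $n,d,T$ and $g>g_*$ as in Sect. II, and let $\eta>0$. There is a $\Delta>0$ such that, whenever $R^{-1/2}+\varepsilon$ is small enough, there is a chemical potential $\mu_c=\mu_0+O(R^{-1/2}+\varepsilon)$ with*

$$P'(\mu_c^-)\le\rho_1+\eta,\qquad P'(\mu_c^+)\ge\rho_2-\eta,\tag{4}$$

$$\mathcal M\le\eta\ \ \text{for }\mu_0-\Delta\le\mu<\mu_c,\qquad \mathcal M\ge\mathcal M_*-\eta\ \ \text{for }\mu_c<\mu\le\mu_0+\Delta.\tag{5}$$

*If $H'=-hN_1$ with $C_\eta R^{-1/2}\le h\le\varepsilon$, then $\Pi$ also obeys the bounds (5).*

The proof occupies the rest of the paper. Constants $C$ depend only on $n,d,t,g,T$, and a subscript $\eta$, $\delta$ or $w$ indicates further dependence. We choose a small number $\delta$, then a large integer $w$, then a large multiple $\ell$ of $w$. Last, we require that

$$\zeta=R^{-1/2}+\varepsilon+|\mu-\mu_0|$$

be small. No estimate depends on $L$. All states are even under fermion parity. For such states the entropy $S$ is strongly subadditive, and it is additive on products over disjoint regions [17]. We write $F[\mathcal H]=\min_\omega[\omega(\mathcal H)-TS(\omega)]$.

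Put $k=2\lfloor\sqrt R/2\rfloor$ and $s=\lfloor R/k\rfloor$. We partition the lattice into *cells* $c$, which are cubes of $s^d$ sites. A *window* $Q$ is any cube of $k^d$ cells. Its side $ks\simeq R$ is our unit of length. We group the cells into disjoint cubic *tiles* of side $w$, and the tiles into disjoint cubic *blocks* of side $\ell$. Distances are taken in the maximum norm. Two blocks are adjacent if they touch, even at a corner, and $|Y|$ denotes the number of blocks in $Y$. The natural energy of a block face is

$$E_0=(ks)^d\ell^{d-1}.$$

An error $C\zeta$ per site amounts to $C\zeta\ell E_0\le\delta E_0$ per block.

A classical configuration assigns a matrix $0\le m_c\le1$ to each cell. With $m_Q$ its average over $Q$ and $\Phi_0=\min\Phi_{\mu_0}$, set

$$e_Q(m)=k^{-d}\sum_{c\in Q}\mathrm{Tr}f(m_c)-\mu_0\mathrm{Tr}\,m_Q+W(m_Q)-\Phi_0\ \ge\ \Phi_{\mu_0}(m_Q)-\Phi_0\ \ge\ 0.\tag{6}$$

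The first inequality is convexity, used as in Ref. [10]. Now $e_Q$ is a continuous function of the empirical distribution of the $m_c$, which ranges over a compact set of measures. By strict convexity it vanishes only on point masses at minimizers. Thus, uniformly in $k$, *$e_Q$ is small if and only if the mean distance of the $m_c$ from a single minimizer is small.* Also $e_Q\le C$, and shifting $Q$ by a distance $y$ changes $e_Q$ by at most $Cy$.

To connect this with the quantum gas, decompose the Fock space of a cell under U$(n)$ as $\bigoplus_\lambda\mathcal U_\lambda\otimes\mathcal V_\lambda$. Here $\mathcal U_\lambda$ is irreducible, with highest weight $s^d\ge\lambda_1\ge\dots\ge\lambda_n\ge0$. The kinetic energy $K_c$ inside the cell, including the on-site term, acts on $\mathcal V_\lambda$ only.

Let $\hat f_c$ be the operator $\sum_\alpha f(\lambda_\alpha/s^d)$, and let $\tilde K_c=K_c-s^d\hat f_c$. Define $\hat e_Q$ by (6) with $\mathrm{Tr}f(m_c)\to\hat f_c$ and $m_Q\to M_Q$. Then

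$$H-\Phi_0L^d=\sum_c\tilde K_c+s^d\sum_Q\hat e_Q+\sum_{\mathbf r}v_{\mathbf r},\qquad\|v_{\mathbf r}\|\le C\zeta.\tag{7}$$

The $v_{\mathbf r}$ collect the hopping between cells, $H'$, the shift of $\mu$, normal ordering, and the replacement of each cube in (1) by a nearby window. Each acts within $3R$ sites of $\mathbf r$. All the other terms in (7) commute with the highest weights of all cells.

We pass between cells and classical matrices by means of coherent states, in the spirit of Ref. [18]. Let $|\lambda\rangle$ be the highest-weight vector. To *measure* a cell is to apply the resolution of the identity $\sum_\lambda\dim\mathcal U_\lambda\int U|\lambda\rangle\langle\lambda|U^\dagger dU$ and record $m_c=\langle\lambda|U^\dagger M_cU|\lambda\rangle$. This matrix has eigenvalues $\lambda/s^d$. We round $U$ to accuracy $1/s$, so that there are at most $s^C$ outcomes.

The vector $(M_c-m_c)_{\alpha\beta}U|\lambda\rangle$ is a combination, with bounded coefficients, of $n^2$ vectors $U|z\rangle$. Here the $|z\rangle$ do not depend on $U$, and the commutation relations give $\|z\|\le s^{-d/2}$. The measurement is described by the isometry $(\mathcal W\Psi)(\lambda,U)=(\dim\mathcal U_\lambda)^{1/2}\langle\lambda|U^\dagger\Psi$. Schur orthogonality therefore gives, entry by entry,

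$$\|\mathcal WM_c-m_c\mathcal W\|\le Cs^{-d/2}.$$

Measuring any set of cells and inserting the outcomes thus changes the mean of $\hat e_Q$ by at most $C\zeta$. In particular $\hat e_Q\ge-C\zeta$.

Next, $\mathcal V_\lambda$ embeds in the sector with flavor numbers $\lambda_\alpha$. The free energy of that sector is at least $s^d\sum_\alpha f(\lambda_\alpha/s^d)$, because independent copies of its Gibbs state form a trial state for the free gas. Since $\sum_\lambda\dim\mathcal U_\lambda\le s^C$, it follows that $F[\tilde K_c]\ge-CT\ln s$.

Now let $\mathcal H$ be a sum of terms of (7) on some set of blocks, including all its $\tilde K_c$. Cells outside this set may enter the $\hat e_Q$ with classical values. For a subset $Y$ of the blocks, obtain $\mathcal H(m)$ by deleting the $\tilde K_c$ and $v_{\mathbf r}$ that touch $Y$ and inserting values $m_c$ on $Y$. If we measure $Y$ in a state $\omega$, leaving the rest in the conditional state $\omega_m$, then

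$$\omega(\mathcal H)-TS(\omega)\ \ge\ \mathbb E\big[\omega_m(\mathcal H(m))-TS(\omega_m)\big]-C\zeta\ell E_0|Y|.\tag{8}$$

Indeed, subadditivity separates the measured cells, each of which contributes at least $F[\tilde K_c]$. The entropy of the rest exceeds $\mathbb E\,S(\omega_m)$ by at most that of the outcomes, which is at most $C\ln s$ per cell.

Conversely, we can *prepare* a cell with any value $m_c$ by restricting to it the infinite free gas with that flavor density matrix. By subadditivity, this state has $\langle K_c\rangle-TS\le s^d[\mathrm{Tr}f(m_c)+C/s]$. In $W(M_Q)$, products of different cells factorize, and products within one cell have total weight $k^{-d}$. If $\mathcal H$ contains every window that meets $Y$, the operators $\hat f_c$ on $Y$ cancel. Hence, for every $m$,

$$F[\mathcal H]\le F[\mathcal H(m)]+C\zeta\ell E_0|Y|.\tag{9}$$

Applying (8) and (9) to the whole lattice gives, with a bar denoting the average over windows,

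$$\big|L^{-d}F[H]-\Phi_0\big|\le C\zeta,\qquad \overline{\mathbb E\,e_Q}\le C\zeta\quad\text{in the Gibbs state}.\tag{10}$$

Coexistence was not used in (10). It therefore also holds with $\Phi_\mu$ in place of $\Phi_{\mu_0}$, and without the term $|\mu-\mu_0|$ in $\zeta$.

## IV. Domain walls and cuts

Fix a matrix $m^i\in O_i$ for each $i$. A *domain* is a set $\Lambda$ of blocks together with a label $i_b\in\{1,\dots,q\}$ on each block of $\partial\Lambda$, the set of blocks of $\Lambda$ adjacent to its complement. Adjacent blocks of $\partial\Lambda$ must have the same label.

The Hamiltonian $H_\Lambda$ consists of the $\tilde K_c$ and $v_{\mathbf r}$ inside $\Lambda$ and of $s^d\hat e_Q$ for all windows meeting $\Lambda$. If a window sticks out of $\Lambda$, the blocks of $\Lambda$ that it meets have a common label $i$, and its outside cells take the value $m^i$. We assign each term to a block of $\Lambda$ that it meets, so that $H_\Lambda=\sum_bH_b$. For $V\subset\Lambda$ and a state $\omega$ with restriction $\omega_V$, define

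$$F(\Lambda)=F[H_\Lambda],\qquad\mathcal F_V(\omega)=\sum_{b\in V}\omega(H_b)-TS(\omega_V).$$

The *type* of a cell is the index of the orbit nearest to $m_c$, the smallest index in case of a tie. It depends only on the highest weight. A block has type $\theta_b=i$ if at most a fraction $\delta$ of its cells have another type, and $\theta_b=0$ if there is no such $i$. The $\theta_b$ are commuting observables.

Consider a cube of $2^d$ blocks that meets $\Lambda$. If it sticks out, fill its outside blocks with $m^i$, where $i$ is the common label of its inside blocks. We call the cube a *defect* unless all its blocks have the same nonzero type.

Our first estimate is the cost of a wall. *For $D\subset\Lambda$, let $\mathcal N_D$ count the defects that meet $\Lambda$ only in $D$. Then every state satisfies*

$$\mathcal F_D(\omega)\ge E_0\left[C^{-1}\delta^{1-1/d}\,\omega(\mathcal N_D)-C\delta|D|\right].\tag{11}$$

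To prove this, drop the terms that touch $\Lambda\setminus D$, using $\hat e_Q\ge-C\zeta$, and measure $D$. A window lies in at most $2^d$ defects, and a window of a defect that misses $\Lambda$ has $e_Q=0$. By (8), it suffices to show that $k^{-d}\sum_Qe_Q\ge C^{-1}\delta^{1-1/d}\ell^{d-1}$ in each defect.

Split the windows of the defect into $(k/2)^d$ grids of spacing $1/2$, and let $A$ be the sum of $e_Q$ over one grid. Give each window its most frequent cell type. If $e_Q<1/C$, nine tenths of its cells have that type, so two such neighboring windows agree. Thus at most $CA$ grid edges join different types.

A subset $Z$ of at most half of a cubic grid has at least $|Z|^{1-1/d}/C$ boundary edges in the grid [19]. So all but $CA^{d/(d-1)}$ windows have one type $i$. Furthermore, at most $C_\delta A$ windows have a fraction of minority cells above $2^{-2d-1}\delta$. The fraction of cells in the defect whose type is not $i$ is therefore at most

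$$2^{-d-1}\delta+C\ell^{-1}+\ell^{-d}\big(CA^{d/(d-1)}+C_\delta A\big).$$

In a defect this fraction exceeds $2^{-d}\delta$. For large $\ell$ this forces $A\ge C^{-1}\delta^{1-1/d}\ell^{d-1}$, and summing over the grids proves (11).

Our second estimate is the cost of a cut. *Let $V\subset\Lambda$ be a domain whose labels agree with those of $\Lambda$ on $V\cap\partial\Lambda$. Let $Y$ be the set of blocks of $V$ adjacent to $D=\Lambda\setminus V$. Then every state on $\Lambda$ satisfies*

$$F(V)\le\mathcal F_V(\omega)+CE_0\sum_{b\in Y}\big[\delta+\omega(\theta_b\ne i_b)\big].\tag{12}$$

The difficulty is that the magnetization near the cut has an arbitrary, fluctuating direction, which must be turned into that of $m^{i_b}$. Drop from $\mathcal F_V$ the terms that touch $D$, at a cost $C\delta E_0|Y|$, and measure $Y$. Let $y_b$ be the fraction of cells in $b$ whose type is not $i_b$, so that $\mathbb E\,y_b\le\delta+\omega(\theta_b\ne i_b)$. Put $\mathcal A=\ell^{d-1}|Y|$.

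We shall replace the outcome $m$ by a configuration $m'$, without affecting any window that meets $V\setminus Y$, and add the missing windows of $H_V$. By (8) and (9), it suffices to show that this raises $k^{-d}\sum_Qe_Q$ by at most $C\delta\mathcal A+C\ell^{d-1}\sum_by_b$.

For $1\le j<\ell/w$, let *layer* $j$ consist of the tiles of $V$ at a distance of $j$ tiles from $D$, layer 1 being adjacent to $D$. A layer has at most $C\mathcal A/w^{d-1}$ tiles, and a window that meets it misses $V\setminus Y$. Let $A_j$ be the sum of $k^{-d}e_Q(m)$ over the windows in $V$ that meet layer $j$. Then $A_j\le Cw\mathcal A$.

Put $w'=w^{1/3}$. Call a tile $\tau$ *quiet* if the sum of $k^{-d}e_Q$ over the windows in $V$ that meet $\tau$ is below a small threshold depending on $w$. Each such window can be slid into $\tau$ within this family. By continuity under shifts, each then has small $e_Q$. Any two are linked by a chain of $Cw$ windows of the family, with successive overlaps of at least one half. We can therefore choose the threshold so that all of them are within mean distance $1/w'$ of one minimizer $m_\tau$.

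Call $\tau$ *regular* if it is quiet and $m_\tau\in O_i$, where $i$ is the label of its block. Layer $j$ has at most $C_wA_j+n_j$ irregular tiles, where $n_j$ counts its tiles in which most cells have the wrong type.

For a given $j$, let $V_{\rm in}$ be the part of $V$ beyond layer $j$. Keep $m'=m$ on $V_{\rm in}$. Set $m'=m^i$ on the layers below $j$ and on the irregular tiles of layer $j$. On a regular tile of layer $j$, set

$$m'_c=\gamma_\tau\big(\min\{1,\mathrm{dist}(c,V_{\rm in})/w'\}\big),$$

where $\gamma_\tau:[0,1]\to O_i$ is a path of speed at most $C$ from $m_\tau$ to $m^i$.

A window that meets a lower layer but not layer $j$ sees the constant $m^i$ and costs nothing. The windows meeting an irregular tile cost at most $Cw^{d-1}$ in total. The remaining windows that meet a regular tile $\tau$ fall into four classes.

1. Those within distance $w'+2$ of a $(d-2)$-dimensional edge of $\tau$ cost at most $Cw'^2w^{d-2}$ in total.
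2. Among the others, those that cross into $V_{\rm in}$ are within mean distance $C/w'$ of $m_\tau$. They cost $o(w^{d-1})$ in total.
3. Those inside $\tau$ and within distance $w'$ of $V_{\rm in}$ see a single orbit. Hence $e_Q=\frac g2k^{-d}\sum_c\mathrm{Tr}(m'_c-m'_Q)^2\le C/w'^2$, for a total of $Cw^{d-1}/w'$.
4. The rest see the constant $m^i$.

For large $w$ a regular tile thus costs at most $\delta w^{d-1}$. Meanwhile the old energy of the layers up to $j$ has been removed. Since a window meets at most two layers, the net increase is at most

$$C\delta\mathcal A+Cw^{d-1}n_j+\Big[C_wA_j-\tfrac12\sum_{j'\le j}A_{j'}\Big].\tag{13}$$

We choose $j$ by a slicing argument of De Giorgi type. If the bracket exceeds $\delta\mathcal A$, then $A_j>\delta\mathcal A/C_w$, while $\sum_{j'\le j}A_{j'}<2C_wA_j\le CC_ww\mathcal A$. This can happen for at most $CC_w^2w/\delta$ layers, a number independent of $\ell$. For large $\ell$, at least $\ell/2w$ layers remain. Since $w^d\sum_jn_j\le2\ell^d\sum_by_b$, one of them has $w^{d-1}n_j\le4\ell^{d-1}\sum_by_b$. Inserting it in (13) proves (12).

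## V. Phase coexistence: a Peierls argument without symmetry

Per block, a wall costs of order $\delta^{1-1/d}E_0$ and a cut only of order $\delta E_0$. To exclude walls, we must also know that the regions between them cannot do much better than the bulk. This is the role of stability bounds in Zahradník's form of Pirogov-Sinai theory [20], where they come from cluster expansions. We obtain such a bound from a variational problem.

Let $\bar F$ be the value of $F(\Lambda)/|\Lambda|$ for the whole torus. By (10), $|\bar F|\le\delta E_0$. Put $\kappa=\delta^{1-1/(2d)}$, so that $\delta\ll\kappa\ll\delta^{1-1/d}$, and define

$$G(\Lambda)=F(\Lambda)-\bar F|\Lambda|+\kappa E_0|\partial\Lambda|.\tag{14}$$

A domain that minimizes $G$ will be called *optimal*. There are finitely many domains, and $G=0$ for the empty set and for the torus. We shall show that an optimal domain has few walls, and then that the torus is optimal.

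A block of $\Lambda$ is *bad* if it belongs to a defect, and *good* otherwise. Adjacent good blocks have the same type, and a good block of $\partial\Lambda$ has type $i_b$. A *contour* is a maximal set of bad blocks connected by steps of at most two blocks.

*For any $\xi>0$ and sufficiently small $\zeta$, the Gibbs state of an optimal domain satisfies*

$$\Pr(D\text{ is a contour})\le\xi^{|D|}.\tag{15}$$

Fix a configuration $\theta^*$ of types in which $D$ is a contour. Let $X$ count the blocks of $\Lambda$ in or adjacent to $D$ for which $\theta_b\ne\theta_b^*$. Give $V=\Lambda\setminus D$ the labels $\theta^*_b$ next to $D$, and the old labels elsewhere. This makes $V$ a domain, because its blocks within distance two of $D$ are good in $\theta^*$. Optimality of $\Lambda$ gives

$$F(V)\ge F(\Lambda)-C\kappa E_0|D|.$$

We also have $\mathcal N_D\ge2^{-d}|D|-2^dX$. By subadditivity, every state has $\omega(H_\Lambda)-TS(\omega)\ge\mathcal F_V(\omega)+\mathcal F_D(\omega)$. By (11) and (12), this is at least

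$$F(\Lambda)+E_0|D|\big(C^{-1}\delta^{1-1/d}-C\kappa\big)-C_1E_0\,\omega(X)$$

for a constant $C_1$. For small $\delta$, the operator $\tilde H=H_\Lambda+C_1E_0X$ therefore obeys

$$F[\tilde H]\ge F(\Lambda)+2\kappa E_0|D|.\tag{16}$$

Since $X$ does not commute with $H_\Lambda$, one more step is needed to bound a probability. It is akin to the exponential localization of Fröhlich and Lieb [21]. Fix a large number $a$ and put $u_0=a/(C_1E_0)$. Suppose first that $T>0$, and take $R$ large enough that $u_0<\beta=1/T$. The operator $B(u)=e^{-uC_1E_0X}e^{-uH_\Lambda}$ solves

$$B'=-\big(\tilde H+Z(u)\big)B,\qquad Z(u)=e^{-uC_1E_0X}H_\Lambda\,e^{uC_1E_0X}-H_\Lambda .$$

Only the $v_{\mathbf r}$ near $D$ contribute to $Z$, and each touches at most $2^d$ blocks. For $u\le u_0$ and small $\zeta$,

$$\|Z(u)\|\le Ce^{2^da}\zeta\ell E_0|D|\le\kappa E_0|D|.$$

In the Schatten norms, $\|e^{-u\tilde H}\|_{\beta/u}=e^{-uF[\tilde H]}$. Hölder's inequality, applied to each term of the Dyson series, gives

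$$\|B(u_0)\|_{\beta/u_0}\le e^{u_0(\kappa E_0|D|-F[\tilde H])}.$$

Now write $e^{-aX}e^{-\beta H_\Lambda}=B(u_0)\,e^{-(\beta-u_0)H_\Lambda}$. Using Hölder's inequality once more, and then (16),

$$\Pr(X=0)\le\langle e^{-aX}\rangle\le e^{u_0(\kappa E_0|D|-F[\tilde H]+F(\Lambda))}\le e^{-a\kappa|D|/C_1}.$$

For $T=0$, let $\beta\to\infty$ in the middle inequality with the operators held fixed. There are at most $(q+1)^{3^d|D|}$ patterns $\theta^*$ on $D$ and its neighbors. Summing over them proves (15) for large $a$.

Put $\sigma_b=\theta_b$ on good blocks and $\sigma_b=0$ on bad ones. For small $\xi$, (15) implies that *any two blocks of a cube contained in an optimal domain satisfy*

$$\Pr(\sigma_b=\sigma_{b'}\ne0)\ge1-\delta.\tag{17}$$

To see this, ignore periodicity and let $\gamma$ run over the components, under adjacency, of the bad blocks in the cube. Keep the lattice gradient of $\sigma$ only on the edges with an end in $\gamma$. The bad corners of an elementary square all lie in one component, so this field has zero circulation. It is therefore the gradient of a function $u_\gamma$, and $\sigma-\sum_\gamma u_\gamma$ is constant.

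If $\sigma_b\ne\sigma_{b'}$, some $u_\gamma$ differs at $b$ and $b'$. For $d\ge2$, the complement of the bounding box of $\gamma$ is connected unless that box spans the cube in some direction. So the box either spans the cube or contains $b$ or $b'$. In either case some contour $D$ comes within distance $|D|$ of $b$ or $b'$. The same is true if one of the two blocks is bad. The probability of this is at most $2\sum_{j\ge1}(2j+1)^d(C\xi)^j\le\delta$, which proves (17).

It remains to show that *the torus is optimal*. Suppose that an optimal domain is neither empty nor the torus. For each of its blocks $b$, the largest cube centered at $b$ inside the domain contains a boundary block. Call its label $i(b)$. By (17), $\sigma_b=i(b)$ with probability at least $1-\delta$. Since adjacent good blocks agree, $i(b)$ is constant on connected components.

The function $G$ is additive over components, and the Gibbs state factorizes. Let $\Lambda$ now be one component, with Gibbs state $\omega$. It has a single label $i$, and $\omega(\theta_b\ne i)\le\delta$ for all its blocks. We shall show that $G(\Lambda)>0$, contradicting $\min G\le0$.

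We build a trial state on the torus from random overlapping copies of $\Lambda$, as in Matheron's dead-leaves model [22]. Let $\Lambda^+$ be $\Lambda$ together with its neighbors, and let $p$ be the fraction of the torus that $\Lambda^+$ occupies. Take independent, uniformly distributed translations $z_1,z_2,\dots$ by whole blocks, and set

$$V_j=\{b\in\Lambda:\ b+z_j\notin\Lambda^++z_{j'}\ \text{for all }j'<j\}.$$

The sets $V_j+z_j$, all labeled $i$, are disjoint and mutually nonadjacent, so their free energies add. Every block of $\Lambda$ lies in $V_j$ with the same probability $(1-p)^{j-1}$. Hence the mean number of blocks of the torus left uncovered is $|\Lambda^+\setminus\Lambda|/p\le C|\partial\Lambda|/p$. We prepare these with the value $m^i$. As the torus has $|\Lambda^+|/p$ blocks, (9) gives

$$\bar F|\Lambda^+|/p\ \le\ \sum_j\mathbb E\,F(V_j)+C\delta E_0|\partial\Lambda|/p.\tag{18}$$

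We bound $F(V_j)$ by (12). Order the blocks of $\Lambda$, and let $S_b$ be the entropy of $b$ conditioned on all earlier ones. Strong subadditivity gives $S(\omega_V)\ge\sum_{b\in V}S_b$, with equality for $V=\Lambda$. As in Shearer's inequality [23], it follows that

$$\mathbb E\,\mathcal F_{V_j}(\omega)\le(1-p)^{j-1}F(\Lambda).$$

A block of $V_j$ is adjacent to $\Lambda\setminus V_j$ only if one earlier copy of $\Lambda^+$ covers a neighbor while all earlier copies miss the block itself. The probability of this is at most

$$C(j-1)(1-p)^{j-2}\,p\,|\partial\Lambda|/|\Lambda^+|.$$

Summing over $j$ and over blocks, the mean number of blocks along the cuts is at most $C|\partial\Lambda|/p$. By (12), each costs at most $C\delta E_0$. Inserting these bounds in (18) and using $|\bar F|\le\delta E_0$, we obtain

$$F(\Lambda)\ge\bar F|\Lambda|-C\delta E_0|\partial\Lambda|.$$

Hence $G(\Lambda)\ge(\kappa-C\delta)E_0|\partial\Lambda|>0$, as claimed.

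The minimum of $G$ is therefore zero, and the torus attains it. Consequently (17) holds in the Gibbs state of (1) for *any* two blocks, however far apart, uniformly in $L$.

## VI. Jumps of the density and the magnetization

Choose $\Delta$ so that the preceding results hold for $|\mu-\mu_0|\le\Delta$ and small $R^{-1/2}+\varepsilon$. Let $I$ be the value of $\sigma$ on a fixed block, with $I=1$ if that block is bad, and measure all the cells. By (17), the mean fraction of cells whose type is not $I$ is at most $2\delta$. By (10), all but a mean fraction $\delta$ of the windows are within mean distance $\delta$ of some minimizer. If that minimizer is not in $O_I$, most cells of the window have a type other than $I$. Hence

$$\overline{\mathbb E\,\mathrm{dist}(m_Q,O_I)}\le C\delta,\qquad\mathbb E\,\big|N/L^d-\rho_I\big|\le C\delta.\tag{19}$$

The second bound follows from the first, because $N/L^d=\overline{\mathrm{Tr}\,m_Q}$ exactly.

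We conclude with a forbidden-gap argument of the kind introduced by Kotecký and Shlosman [24]. Since $N$ commutes with $H$, the distribution of $N/L^d$ concentrates on $[P'(\mu^-),P'(\mu^+)]$ as $L\to\infty$. This follows from the exponential Chebyshev inequality for $T>0$, and from the variational principle for $T=0$. By (19), wherever $P'$ exists in $|\mu-\mu_0|\le\Delta$, it avoids the interval $(\rho_1+C\delta,\ \rho_2-C\delta)$.

On the other hand, (10) gives $|P(\mu)+\min\Phi_\mu|\le C(R^{-1/2}+\varepsilon)$. Using $m^1$ and $m^2$ as trial matrices, convexity of $P$ yields

$$P'(\mu^+)\le\rho_1+\frac{C(R^{-1/2}+\varepsilon)}{\mu_0-\mu}\quad(\mu<\mu_0),\qquad P'(\mu^-)\ge\rho_2-\frac{C(R^{-1/2}+\varepsilon)}{\mu-\mu_0}\quad(\mu>\mu_0).$$

The increasing function $P'$ must therefore jump across the forbidden interval at a single point $\mu_c=\mu_0+O(R^{-1/2}+\varepsilon)$. For $\delta$ small in terms of $\eta$, this is (4).

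For large $L$, (19) now gives $\Pr(I\ne1)\le C\delta$ when $\mu<\mu_c$, and $\Pr(I=1)\le C\delta$ when $\mu>\mu_c$. By (19) and the measurement estimate of Sect. III, $\mathcal M^2$ is within $C\delta$ of the mean of $(x_+-x_-)^2$ on $O_I$, this quantity being zero on $O_1$. This proves (5).

Finally, let $H'=-hN_1$. The derivation of (10) applies to $\Phi_\mu(m)-hm_{11}$, with error $CR^{-1/2}$. By (6), the mean of this functional at $m_Q$ exceeds its minimum by at most $CR^{-1/2}$. Rotating $m_Q$ shows that the excess is at least $h[x_{\max}(m_Q)-(m_Q)_{11}]$, where $x_{\max}$ is the largest eigenvalue. For $h\ge R^{-1/2}/\delta$, the density $\langle N_1\rangle/L^d$ is thus within $C\delta$ of the mean of $x_{\max}(m_Q)$. By (19), $\Pi$ is then within $C\delta$ of the mean of $x_+-x_-$ on $O_I$. This completes the proof.

## VII. Summary and Conclusions

We have shown that the first-order transition found at the mean-field level in Ref. [1] is an exact property of an SU$(n>2)$ lattice Fermi gas with finite-range two-body repulsion. This includes $n=6$, and the ground state in three dimensions. Above the transition, the local density matrix is close to one with the SU$(n-1)\times$U$(1)$ pattern obtained for $n=3$ in Ref. [1] and numerically in Ref. [6]. The transition also occurs in $d=2$ at $T>0$, where the Mermin-Wagner theorem forbids spontaneous magnetization.

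Sections III to VI use the results of Sect. II only through the finite list of coexisting orbits. They require no knowledge of the excitations of either phase, which is why Fermi surfaces and spin waves pose no obstacle.

The result has two limitations. First, the range must exceed a threshold that we have not estimated. The Hubbard model ($R=1$) and the continuum contact gas are therefore not covered, although a weak contact term is allowed in $H'$.

Second, at exactly zero field we prove jumps of the density and the local moment, but not long-range order in the direction of the moment. The jump of the polarization is proved only in fields of order $R^{-1/2}$ or larger. A proof of spontaneous magnetization at $T>0$ has only recently been announced even for the quantum Heisenberg ferromagnet [25]. For the present gas in $d\ge3$, that question remains open.
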